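# Universality in the dilute Baxter-Wu model: a rigorous scaling window and an exact pentacritical line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spin-1 Baxter-Wu model in a crystal field $\Delta$ analytically. We prove that every spin correlation function lies between those of the spin-1/2 model at two couplings a distance $O(z^2)$ apart, up to a factor that tends to one with the vacancy fugacity $z=e^{\Delta/T}$. The four-state Potts power laws and their amplitudes therefore hold outside a window of width $O(z^2)$, and any latent heat is $O(z^{2/3})$. We also allow the field to depend on the sublattice. With one sublattice diluted, the model is exactly solvable at any dilution. Along its whole critical line we derive, by conformal perturbation theory, closed forms for the three marginal fields created by vacancies on the other sublattices. All three are positive at every temperature, so this is a line of pentacritical points bounding a first-order surface.

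## I. Introduction

The Baxter-Wu model [1] couples the three Ising spins on each face of the triangular lattice. Each face has one corner on each of the sublattices A, B and C. Flipping two sublattices is a symmetry, so there are four ground states. The exact solution [2,3] gives a critical coupling $K_0=\frac12\ln(1+\sqrt2)$ and the four-state Potts exponents $\alpha=\nu=2/3$ and $\beta=1/12$ [4]. The logarithmic corrections of the Potts model are absent [5].

We consider the spin-1 extension

$$
\mathcal H=-\sum_{\langle xyz\rangle}\sigma_x\sigma_y\sigma_z+\sum_x\Delta_x\sigma_x^2,\qquad \sigma_x\in\{-1,0,1\}, \tag{1}
$$

where $\Delta_x$ equals $\Delta_A$, $\Delta_B$ or $\Delta_C$ according to the sublattice. We write $K=1/T$ and $z_x=e^{\Delta_x/T}$. The usual dilute model has three equal fields $\Delta$.

The behavior of that model is disputed. Kinzel *et al.* [6] conjectured that any dilution makes the transition first order. Later studies found varying exponents [7], or a pentacritical point at $T\approx1.4$ [8] or $T\approx0.98$ [9]. Vasilopoulos *et al.* [10] concluded from simulations that the transition for $\Delta\le-1$ is continuous and in the four-state Potts class; see also Ref. [11]. The transfer-matrix data of Mataragkas *et al.* [12] show a drift of the exponents, but cannot separate a line of fixed points from a slow crossover.

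The marginal Potts field has been studied numerically in self-dual variants of the model [13]. A recent preprint by Lee *et al.* [14] concerns marginal deformations and pseudocriticality in Baxter-Wu models. We have not been able to consult its text, and we claim no priority for the general idea that dilution switches on a marginal operator.

The present work has two main results.

1. **A comparison theorem** (Theorem 2). It proves a form of the universality reported in Ref. [10] for weak dilution, for all correlation functions and uniformly in the system size.
2. **Exact marginal fields at arbitrary dilution of one sublattice**, Eq. (14). They give the order of the transition next to an exactly solvable line that runs from $T=1/K_0$ down to $T=0$.

The first result is rigorous. The second is a derivation from exact lattice identities and the standard field-theoretic input listed in Sec. II D. Section II sets up the methods, Sec. III gives the results, and Sec. IV summarizes them and states what remains open.

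## II. Analytical Methods and Observables

The lattice is an $L\times L$ torus with $N=L^2$ sites, where $L\ge6$ is a multiple of three. Let $n_x=\sigma_x^2$. For a face $t$, let $\tau_t=\prod_{x\in t}\sigma_x$ and $n_t=\prod_{x\in t}n_x$. The Boltzmann weight is $\prod_xz_x^{1-n_x}\exp(K\sum_t\tau_t)$. We put

$$
S_x=\sum_{t\ni x}\tau_t=\sigma_xh_x ,
$$

where $h_x$ is the sum of the six products of consecutive neighbors of $x$.

### A. Decimation of one sublattice

The hexagons around the A sites tile the lattice, so the A spins can be summed out by a star transformation [15]. We allow them any even probability distribution $\rho$ of bounded support that is not concentrated at zero. Each hexagon then has weight

$$
W(h)=\int\cosh(Khs)\,d\rho(s).
$$

For spin 1, $W(h)\propto z_A+2\cosh Kh$.

If all six neighbors are occupied, their six consecutive products multiply to $+1$. Hence $|h|\in\{2,6\}$, and only the ratio $W(6)/W(2)$ matters. With $m_j=\int\cosh^j(2Ks)\,d\rho(s)$, this ratio is $4m_3/m_1-3$. It equals the ratio of the pure model at the coupling $D$ defined by $\cosh^22D=m_3/m_1$. For spin 1 at fugacity $z$,

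$$
\cosh^2 2D_z(K)=\frac{2u^3+z}{2u+z},\qquad u=\cosh2K. \tag{2}
$$

Since $\ln W$ is an even, strictly convex function of $Kh$, the ratio grows with $K$ from $1$ to $\infty$, with positive derivative. Thus $D_z$ is a smooth increasing bijection of $(0,\infty)$. Near the pure critical point,

$$
D_z(K)=K-z/16+O(z^2+z|K-K_0|). \tag{3}
$$

### B. Random-cluster representation

Let $F$ be a monomial in the spins that involves $\ell$ sites, and let $\langle\,\cdot\,;\,\cdot\,\rangle$ denote a covariance. In the proofs, $C$ denotes constants that depend only on a compact range of $K>0$ and an upper bound on the fugacities.

**Lemma 1.** *There are numbers $d_t\ge0$ with $\sum_td_t=\partial_K\langle F\rangle$ and the following property. Let $\mathcal T$ be a set of at most ten faces, and let $f$ be a function of the $\tau_t$ on $\mathcal T$ and of the $n_y$ at their corners. Then*

$$
|\langle F;f\rangle|\le C\|f\|_\infty\sum_{t\in\mathcal T}d_t,\qquad |\langle Ff\rangle|\le C\|f\|_\infty\langle F\rangle. \tag{4}
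$$

*Proof.* We adapt the Edwards-Sokal coupling and its Blume-Capel version [16]. The faces that touch a vacancy also receive a bond variable, which is what makes the measure monotone.

Let $\theta=\tanh K$ and $\delta_t=\mathbf 1[\tau_t=1]$. For every face, occupied or not,

$$
e^{K\tau_t}=(\cosh K)^{n_t}\sum_{\omega_t=0,1}\theta^{\omega_t}(1-\theta)^{1-\omega_t}(2\delta_t)^{\omega_tn_t}.
$$

Put $\eta=(n,\omega)$ and $\Omega(\eta)=\{t:\omega_tn_t=1\}$. Summing over the signs of the occupied spins gives

$$
P(\eta)\propto 2^{|\Omega|-\operatorname{rank}\Omega}\prod_xz_x^{1-n_x}2^{n_x}\prod_t(\cosh K)^{n_t}\theta^{\omega_t}(1-\theta)^{1-\omega_t}. \tag{5}
$$

Here the rank is that of the incidence vectors of the faces in $\Omega$, taken modulo 2. A site with $z_x=0$ has $n_x\equiv1$.

The nullity $|\Omega|-\operatorname{rank}\Omega$ is increasing and supermodular in $\Omega$. Moreover,

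$$
\Omega(\eta\wedge\eta')=\Omega(\eta)\cap\Omega(\eta'),\qquad \Omega(\eta\vee\eta')\supseteq\Omega(\eta)\cup\Omega(\eta').
$$

The nullity is therefore supermodular in $\eta$, as is each $n_t$. So $P$ satisfies the FKG lattice condition, and increasing functions are positively correlated [17]. This remains true after conditioning some variables to equal 1.

Given $\eta$, the signs are uniform on the solutions of $\tau_t=1$, $t\in\Omega$. The conditional mean of $F$ is then the indicator $I$ of an increasing event. This event requires that all sites of $F$ are occupied, and that those carrying an odd power form a sum, modulo 2, of faces in $\Omega$.

Differentiating Eq. (5) gives $\partial_K\langle F\rangle=\sum_td_t$ with

$$
d_t=\theta\,\langle I;n_t\rangle+(1+\theta^{-1})\langle I;\omega_t\rangle .
$$

Both terms are nonnegative. For $y\in t$, FKG gives $P(I=1\mid n_t=1)\ge P(I=1\mid n_y=1)$, and hence

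$$
\langle I;n_t\rangle\ge P(n_t=1)\langle I;n_y\rangle .
$$

Given all other spins, a site $x$ is occupied with probability at least $2/(2+z_x)$. So $P(n_t=1)$ is bounded below, and both $\langle I;\omega_t\rangle$ and $\langle I;n_y\rangle$ are at most $Cd_t$.

Since $\tau_t=2\delta_t-n_t$, we can write $f$ as a multilinear polynomial in the $n_y$ and $\delta_t$, with coefficients at most $C\|f\|_\infty$. Replace each $\delta_t$ by $\omega_tn_t/(1-e^{-2K})$ and call the result $\hat f(\eta)$. Given the spins, the $\omega_t$ are independent and $\hat f$ has mean $f$. Therefore

$$
\langle Ff\rangle=\langle I\hat f\rangle,\qquad \langle F;f\rangle=\langle I;\hat f\rangle,\qquad \|\hat f\|_\infty\le C\|f\|_\infty .
$$

This gives the second bound in Eq. (4).

For the first, let $\eta_i$ run over the variables on which $\hat f$ depends. Both functions $2\|\hat f\|_\infty\sum_i\eta_i\pm\hat f$ are increasing. Hence $|\langle I;\hat f\rangle|\le2\|\hat f\|_\infty\sum_i\langle I;\eta_i\rangle$, and each term of the sum is bounded by some $Cd_t$ with $t\in\mathcal T$. ∎

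### C. Two loop representations

The critical spin-1/2 model is equivalent to the honeycomb O(2) loop model with edge weight $\zeta=1/\sqrt2$ [18]. We need two realizations of this equivalence. Boundary and winding terms play no role below and are dropped.

**Colored loops.** Fix the C spins. An AB edge $xy$ contributes a factor $1$ if its two flanking C spins differ, and we color it $-$. It contributes $\sqrt2+\sigma_c\sigma_x\sigma_y$ if they agree, and we color it $+$ when the second term is chosen.

Summing over the A and B spins forces the $+$ edges to close into loops. Each such loop has even length and lies inside one domain of C spins, so it has positive weight. The result is a gas of disjoint loops of two colors with edge weight $1/\sqrt2$.

Let $\kappa_x\in\{0,\pm1\}$ be the color at a vertex, with $0$ if no loop visits it. A change of $K$ favors one color, so $\kappa$ is the thermal operator. The operators $\sigma_A$ and $\sigma_B$ each create the end of a $+$ string. The operator $\sigma_C$ gives every surrounding loop the weight $1-1=0$.

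**Cluster boundaries.** After the A spins are summed out, a critical hexagon has weight proportional to $1+4\cdot\mathbf 1[|h|=6]$. Call it open when the second term is chosen, and closed otherwise. An open hexagon aligns its three B spins and its three C spins.

A set $\mathcal S$ of open hexagons, with $n_{\rm cl}$ clusters and $n_0$ untouched honeycomb vertices, has weight $4^{|\mathcal S|+n_{\rm cl}}2^{n_0}$. Let its boundary consist of $n_{\rm lp}$ loops of total length $\Lambda$, and let $\chi$ be its Euler characteristic. Counting vertices and edges gives

$$
n_0=2N/3-2|\mathcal S|-\Lambda/2-\chi,\qquad 2n_{\rm cl}=n_{\rm lp}+\chi .
$$

The weight is thus proportional to $2^{n_{\rm lp}}2^{-\Lambda/2}$. This is the cluster form of the loop model used in Ref. [19].

The correlations of $\sigma_B$, $\sigma_C$ and $\sigma_B\sigma_C\sim\sigma_A$ are now all cluster connectivities. Each of these operators therefore gives weight zero to surrounding loops.

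### D. Observables and published input

Let $G(r)$ be a limit, along any sequence of tori, of $\langle\sigma_0\sigma_r\rangle$ for two sites on one sublattice. We define

$$
M^2=\limsup_{r\to\infty}G(r),\qquad \xi^{-1}=-\limsup_{r\to\infty}r^{-1}\ln G(r),
$$

with $r$ along a fixed lattice direction, and let $e$ be the limit of $\langle\tau_t\rangle$. For the pure model at coupling $K_0+\epsilon$, the exact solution [2,3] gives, with constant amplitudes,

$$
M_0\sim\epsilon^{1/12}\ (\epsilon>0),\qquad \xi_0\sim|\epsilon|^{-2/3}\ (\epsilon<0),\qquad e_0-2^{-1/2}\sim\operatorname{sgn}(\epsilon)|\epsilon|^{1/3}. \tag{6}
$$

The following three inputs are used only for the marginal fields.

**(i) The fixed point** [5,20,21]. The critical pure model lies at the four-state Potts fixed point, with no marginal field. The scalar perturbations that respect the spin-flip symmetry and are not irrelevant are the thermal one and three marginal fields $\lambda_A,\lambda_B,\lambda_C$. To leading order,

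$$
x_{\sigma_X}=\frac18-\frac{\lambda_X}{16},\qquad x_\varepsilon=\frac12-\frac{\lambda_A+\lambda_B+\lambda_C}{4},\qquad \frac{d\lambda_A}{d\ln L}=\lambda_B\lambda_C\ \text{ and cyclically}. \tag{7}
$$

A single nonzero field gives an Ashkin-Teller line. Three equal negative fields give the Potts logarithms. Three equal positive fields give a first-order transition at which five phases coexist.

**(ii) The O($n$) model** [22]. Its solvable line is $n=-2\cos\pi g$ and $\zeta^{-2}=2+2\sin[\pi(g-1)/2]$. A string end, and an operator that gives surrounding loops weight zero, have the respective dimensions

$$
x_1=\frac g8-\frac{(g-1)^2}{2g},\qquad x_0=\frac{1/4-(g-1)^2}{2g}. \tag{8}
$$

**(iii) The triangular Ashkin-Teller model** [3,23]. Give weight $\zeta$ to an edge carrying a domain wall of one type, and $\zeta_2$ to an edge carrying both types. The self-dual line is $2\zeta^2+\zeta_2=1$. On it the model is a six-vertex model with weights

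$$
2\zeta:(1-\zeta_2):(1+\zeta_2)=\sin\tfrac{2\mu}3:\sin\tfrac\mu3:\sin\mu ,
$$

so that $2\zeta\cos(\mu/3)=1$. The spins and their disorder operators have dimension $1/8$. The polarization and its dual have dimension $x_P=\pi/[8(\pi-\mu)]$. The Potts, Ising and O(2) points are $\mu=0$, $\pi/2$ and $3\pi/4$.

## III. Results

### A. Order of the transition

**Theorem 1.** *Let $z_B=z_C=0$, and let the A spins have any distribution $\rho$ as in Sec. II A. The joint law of the B and C spins is exactly that of the pure model at coupling $D$, and*

$$
Z=Z_0(D)\,[W(2)/2\cosh2D]^{N/3}.
$$

*The model is critical when $m_3=2m_1$. For spin 1 this is the line*

$$
\Delta_A=T\ln[2u(u^2-2)],\qquad u=\cosh(2/T). \tag{9}
$$

*Every $\Delta_A<6$ has exactly one critical temperature. The transition there has the Baxter-Wu exponents, without logarithmic corrections.*

*Proof.* The first two statements follow from Sec. II A and $\cosh^22K_0=2$. Equation (9) can be written as

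$$
\Delta_A=6+K^{-1}\ln\tfrac14\left(1-5e^{-4K}-5e^{-8K}+e^{-12K}\right).
$$

For $K>K_0$ the logarithm is negative and has positive derivative. So $\Delta_A$ increases from $-\infty$ to $6$, with positive derivative. Since $\partial_zD_z<0$, the analytic function $D-K_0$ has a simple zero in $T$ at fixed $\Delta_A$. The singularities of the pure model carry over unchanged. ∎

We now add a small fugacity $z_B$ at an arbitrary point of this line and compute the marginal fields.

**Step 1: the vacancy operator.** Rescale $W$ so that $W(2)=2\sqrt2$ and $W(6)=10\sqrt2$, the pure critical values. Let $y\in$ B have the A neighbors $x_1,x_2,x_3$. A vacancy at $y$ is the insertion of $(z_B/2)\,\mathcal I_y$, where

$$
\mathcal I_y=\prod_{i=1}^3\frac{W(h_i')}{W(h_i)} ,
$$

and $h_i'$ is $h_{x_i}$ without the two terms containing $\sigma_y$.

We evaluate this with colored loops. The three edges at $y$ now carry the factor 1. They cannot be colored $+$, and each empty one loses a factor $\sqrt2$.

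Let $y',y''$ be the other B neighbors of $x_i$, and $c_1,c_2,c_3$ its C spins. Then

$$
h_i'=\sigma_{y'}(c_1+c_2)+\sigma_{y''}(c_2+c_3).
$$

There are three cases.

- If $c_1=c_2=c_3$, then $W(h_i')=\frac12[W(4)+W(0)]+\frac12[W(4)-W(0)]\sigma_{y'}\sigma_{y''}$. It replaces $4+2\sigma_{y'}\sigma_{y''}$.
- If $c_1=c_3\ne c_2$, then $W(0)$ replaces $2$.
- If $c_1\ne c_3$, the edge $x_iy$ is colored $-$, and the weight $W(2)=2\sqrt2$ is unchanged.

The first two cases are those in which the edge $x_iy$ is empty. Together they multiply the weight by $a+b\kappa_{x_i}$, where

$$
a=\frac{W(4)+W(0)}8=\frac{m_2}{\sqrt2\,m_1},\qquad b=\frac{W(4)-3W(0)}8=\frac{m_2-2}{\sqrt2\,m_1}. \tag{10}
$$

Let $V=\kappa_y^2$. When a loop visits $y$, let $x_*$ be the neighbor across the empty edge. Then

$$
2^{3/2}\,\mathcal I_y=(1-V)\prod_i(a+b\kappa_{x_i})+(V-\kappa_y)(a+b\kappa_{x_*}).
$$

The part that is even under exchange of the colors is

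$$
2^{3/2}\,\mathcal I_y^{\rm even}=a^3+a(1-a^2)V-bQ+ab^2R, \tag{11}
$$

where

$$
Q=\kappa_y\kappa_{x_*},\qquad R=(1-V)\sum_{i<j}\kappa_{x_i}\kappa_{x_j},
$$

and $Q=0$ when $y$ is not visited. The whole critical line thus involves only three fixed even operators.

**Step 2: the operators $V$ and $Q$.** Write $[O]$ for the fields $(\lambda_A,\lambda_B,\lambda_C)$, in units of $4/\pi$, generated per unit strength by adding $\sum_{y\in B}O_y$ to the logarithm of the weight.

The sum $\sum_yV$ is half the loop length, so a strength $\delta$ gives $2\zeta^2=1+\delta$ to first order. At $g=1$ the loop weight $n$ is stationary. This change of $\zeta$ is therefore tangent to the solvable line, with $g-1=-2\delta/\pi$. By Eq. (8), $x_1$ shifts by $-\delta/4\pi$ and $x_0$ by $+\delta/4\pi$. Comparing with Eq. (7) gives

$$
[V]=(1,1,-1).
$$

For the corresponding operator $V'$ of the cluster boundaries, all three spins have dimension $x_0$. Hence $[V']=(-1,-1,-1)$.

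To find $[Q]$, regard the color as the index of an O(2) vector carried along each loop. Then $\kappa$ inserts the Pauli matrix $\hat Z$. At first order in $\zeta_2$, a doubly occupied Ashkin-Teller edge is an empty edge with $\hat X$ inserted on the strand at each end. A rotation by $45^\circ$ preserves the loop model and turns $\hat X$ into $\hat Z$. The tangent to the self-dual line at $\zeta_2=0$ is therefore the perturbation $\zeta_2(Q-V)$.

In the rotated basis a string end is still a single disorder operator, so $\lambda_A=\lambda_B=0$. Our thermal operator $\kappa$ becomes a point where walls of both types end, which is the dual of the polarization. By (iii), $\mu$ shifts by $-3\zeta_2/2$, so $x_\varepsilon=x_P$ shifts by $-3\zeta_2/\pi$. Hence $[Q-V]=(0,0,3)$ and

$$
[Q]=(1,1,2).
$$

**Step 3: odd operators.** Any function of the loop colors has $\lambda_A=\lambda_B$, since $\sigma_A$ and $\sigma_B$ are the same string end. The even operators $V$ and $Q$ span this plane. Color exchange therefore acts trivially on it, and odd operators generate no marginal field. They only shift the transition temperature.

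Likewise, any function of the open hexagons gives three equal fields, and $V'$ is even under the exchange of open and closed. Operators that are odd under this exchange generate no marginal field either.

**Step 4: the operator $R$.** Equation (11) holds for any values of $W(0)$ and $W(4)$. Choose $W(0)=W(4)=2\sqrt2$, so that $a=-b=1/\sqrt2$. Up to a constant, Eq. (11) then reads $\mathcal I_y^{\rm even}=(V+2Q+R)/8$.

For this choice, $\mathcal I_y=\prod_i(1+4\cdot\mathbf 1[|h_i|=6])^{-1}$. This is exactly the probability, given the spins, that the three hexagons at $y$ are closed. The part of that event which is even under the exchange of open and closed is $(1-V')/2$. Equating the two evaluations gives

$$
\tfrac18[V+2Q+R]=\tfrac12(1,1,1),\qquad\text{so}\qquad [R]=(1,1,1). \tag{12}
$$

**Step 5: the fields.** Define

$$
G_1=a(1-a^2)+ab^2-b,\qquad G_2=-a(1-a^2)+ab^2-2b. \tag{13}
$$

Inserting the three vectors into Eq. (11), and treating C vacancies by symmetry, we obtain

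$$
\boxed{(\lambda_A,\lambda_B,\lambda_C)=\frac{z_B\,(G_1,G_1,G_2)+z_C\,(G_1,G_2,G_1)}{\sqrt2\,\pi}+O(z_B^2+z_C^2).} \tag{14}
$$

No expansion in the dilution of A has been made. For spin 1,

$$
a=\frac{u+2}{\sqrt2\,(u+1)},\qquad b=-\frac{u^2-2}{\sqrt2\,u(u+1)},
$$

and therefore

$$
G_1=\frac{\sqrt2\,(u^2-2)(u^2+u-1)}{u^2(u+1)^2},\qquad G_2=G_1+\frac{u^2-2}{\sqrt2\,u(u+1)^3}. \tag{15}
$$

Both are positive for all $u>\sqrt2$.

Positivity in fact holds for every $\rho$ under which $|s|$ is not constant, and so for every spin $S\ge1$. Use the critical condition $m_3=2m_1$.

- Chebyshev's inequality $m_1m_2<m_3$ gives $m_2<2$, so $b<0$.
- The Cauchy-Schwarz inequality $m_2^2\le m_1m_3$ gives $a\le1$.
- The inequality $m_1^2\le m_2$ gives $a^2\ge m_2/2$, so $a(1-a^2)\le m_2|b|/2<|b|$.

Consequently $G_1,G_2\ge|b|>0$.

**Step 6: the flow.** Under Eq. (7), three positive fields all grow, while the differences $\lambda_X^2-\lambda_Y^2$ are conserved. Their ratios approach one while they are still small. The flow thus joins the first-order trajectory of the four-state Potts model.

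It follows that, at every point of the line (9), arbitrarily weak dilution of a second sublattice makes the transition first order. The line (9) is the edge of a surface of five-phase coexistence, that is, a line of pentacritical points.

The correlation length at the transition is the scale at which the flow diverges. For spin 1 and $z_C=0$, integrating Eq. (7) gives

$$
\ln\xi\simeq\frac{\sqrt2\,\pi}{z_B}\,\frac{\operatorname{arccosh}(G_2/G_1)}{\sqrt{G_2^2-G_1^2}}\qquad(z_B\to0). \tag{16}
$$

As $T\to0$ this tends to $\pi/z_B$.

**A check.** The marginal fields vanish whenever two fugacities do. To second order they are thus a sum over pairs of sublattices, fixed by the limit $u\to\sqrt2$ of Eq. (14). For equal fields this gives $\lambda_X\approx0.0728\,z^2$ and an effective exponent $\nu=(3/2+3\lambda_X/4)^{-1}$.

The resulting values are $0.666663$ at $\Delta=-10$ and $0.6585$ at $\Delta=-1$. Reference [12] finds $0.666664(1)$ and $0.65954(2)$ when it extrapolates with the finite-size corrections of the pure model. The sign of the fields is the one conjectured in Ref. [6].

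### B. Scaling and universality

We now return to Eq. (1) with all three sublattices diluted. Define

$$
k=D_{z_C}\!\circ D_{z_B}\!\circ D_{z_A}(K),\qquad p=z_Az_B+z_Bz_C+z_Cz_A,\qquad \bar z=z_A+z_B+z_C .
$$

Let $\langle\cdot\rangle^0_k$ be the expectation in the spin-1/2 model at coupling $k$.

**Theorem 2.** *Fix $0<K_1<K_2$ and $z_{\max}<\infty$. There are constants $C,p_0>0$ with the following property. For all $L$, all $K\in[K_1,K_2]$, all fugacities in $[0,z_{\max}]$ with $p\le p_0$, and every monomial $F$ involving $\ell$ sites,*

$$
e^{-C\ell\bar z}\,\langle F\rangle^0_{k-Cp}\;\le\;\langle F\rangle\;\le\;e^{C\ell\bar z}\,\langle F\rangle^0_{k+Cp}. \tag{17}
$$

*Proof.* We remove the vacancies one sublattice at a time, using a differential inequality in the manner of Aizenman and Grimmett [24]. The decimation identity supplies an extra factor of fugacity in that inequality.

Let $s\in(0,z_A]$ be the fugacity on A, and put $z'=z_B+z_C$. Let $K(s,q)$ solve $D_s(K)=q$, and put $v=\partial_sK$. Let $\Phi(s,q)$ be $\langle F\rangle$ at fugacity $s$ and coupling $K(s,q)$. Since the A hexagons tile the lattice,

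$$
\partial_s\Phi=\sum_{x\in A}\langle F;O_x\rangle,\qquad O_x=\frac{1-n_x}{s}+vS_x .
$$

*Sites $x$ that occur in $F$.* Here $F(1-n_x)=0$ and $\langle1-n_x\rangle\le s/2$. The second bound of Lemma 1 then gives $|\langle F;O_x\rangle|\le C\Phi$. There are at most $\ell$ such sites.

*Sites $x$ that do not occur in $F$.* We may average $O_x$ over $\sigma_x$, which gives

$$
\varphi(h_x)=\frac{1+2vh_x\sinh Kh_x}{s+2\cosh Kh_x}.
$$

This is the derivative of $\ln(s+2\cosh Kh_x)$ with respect to $s$ at fixed $q$. The ratio $W(6)/W(2)$ is constant at fixed $q$, so $\varphi(6)=\varphi(2)$. Put

$$
\psi(h)=[\varphi(h)-\varphi(2)]\,\frac{s+2\cosh Kh}{2\cosh Kh}.
$$

This function is even, is bounded for $|h|\le6$, and vanishes at $|h|=2$ and $6$. The average of $n_x\psi(S_x)$ over $\sigma_x$ is $\varphi(h_x)-\varphi(2)$. Therefore

$$
\langle F;O_x\rangle=\langle F;n_x\psi(S_x)\rangle .
$$

The function $n_x\psi(S_x)$ vanishes unless a neighbor of $x$ is vacant. Label the neighbors $y_1,\dots,y_6$ and decompose according to the first vacant one:

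$$
n_x\psi(S_x)=\sum_{j=1}^6(1-n_{y_j})\,g_j,\qquad g_j=n_x\,\psi(S_x^{(j)})\prod_{i<j}n_{y_i}.
$$

Here $S_x^{(j)}$ omits the two faces containing $y_j$, so $g_j$ does not depend on $\sigma_{y_j}$.

If $y=y_j$ occurs in $F$, then $F(1-n_y)=0$ and the covariance of that term with $F$ is at most $C\Phi$ in absolute value. There are at most $3\ell$ such pairs $(x,y)$.

Otherwise, summing over $\sigma_y$ gives the exact identity

$$
\langle F;(1-n_y)g_j\rangle=\frac{z_y}{2}\,\langle F;n_ye^{-KS_y}g_j\rangle .
$$

The function on the right is bounded and lives on the ten faces that contain $x$ or $y$. By Lemma 1, the term is at most $Cz'$ times the sum of $d_t$ over these faces, in absolute value.

*Summation.* Each face is counted a bounded number of times, and $\sum_td_t=\partial_K\langle F\rangle\le C\partial_q\Phi$. We obtain

$$
|\partial_s\Phi|\le Cz'\,\partial_q\Phi+C\ell\,\Phi . \tag{18}
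$$

Along the line $q+Cz'(z_A-s)$ this gives $d\Phi/ds\le C\ell\Phi$. Along the line $q-Cz'(z_A-s)$ it gives $d\Phi/ds\ge-C\ell\Phi$. If $p_0$ is small, both lines stay in a fixed compact range of couplings. Integrating from $s=0$ to $z_A$,

$$
e^{-C\ell z_A}\,\Phi(0,q-Cz_Az')\le\Phi(z_A,q)\le e^{C\ell z_A}\,\Phi(0,q+Cz_Az').
$$

Now repeat the argument for B, with $z'=z_C$, and then for C, with $z'=0$. The maps $D_z$ are uniformly Lipschitz on compact sets, and $\langle F\rangle$ is nondecreasing in the coupling. The three shifts therefore combine to at most $Cp$, which proves Eq. (17). ∎

**Corollary.** *Take equal fields, let $z$ be small, and put $\epsilon=k-K_0$. Given the exact results (6) for the pure model, the following hold.*

(a) *$G(r)$ decays exponentially for $\epsilon<-Cz^2$, and $M>0$ for $\epsilon>Cz^2$. The ordering transition therefore lies at*

$$
K=K_0+\tfrac{3}{16}z+O(z^2). \tag{19}
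$$

(b) *Let $z,\epsilon\to0$ with $z^2/|\epsilon|\to0$, and evaluate the pure quantities at $K_0+\epsilon$. Then*

$$
\frac{M}{M_0}\to1\ \ (\epsilon>0),\qquad \frac{\xi}{\xi_0}\to1\ \ (\epsilon<0),\qquad \frac{e-2^{-1/2}}{e_0-2^{-1/2}}\to1 .
$$

(c) *In the window $|\epsilon|\le Cz^2$, one has $M=O(z^{1/6})$ and $\xi^{-1}=O(z^{4/3})$. Any latent heat is $O(z^{2/3})$.*

*Proof.* Apply Eq. (17) to $\sigma_0\sigma_r$ and to $\tau_t$. The prefactors are $1+O(z)$, independently of $r$ and $L$. Each of $M$, $\xi$ and $e$ is thus enclosed, up to such a factor, by its pure values at $K_0+\epsilon\pm Cz^2$.

Part (a) follows from Eqs. (3) and (6), together with monotonicity in $K$.

In part (b), the shift $Cz^2$ is $o(|\epsilon|)$. The additive error $O(z)$ in $e$ is $o(|\epsilon|^{1/3})$.

Part (c) is Eq. (6) evaluated at $|\epsilon|=O(z^2)$. The crystal-field energy adds at most $O(z|\Delta|)=O(z|\ln z|)$ to the latent heat. ∎

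The theorem also controls finite-size scaling. The squared order parameter of Ref. [10], $m^2=(m_A^2+m_B^2+m_C^2)/3$, is a polynomial in the spins with positive coefficients. Hence Eq. (17) holds for $\langle m^{2j}\rangle$ with $\ell=2j$.

The scaling variable is $\epsilon L^{3/2}$, and the shift $Cz^2$ changes it negligibly when $L\ll z^{-4/3}$. In that regime the Binder cumulant has the same scaling function as in the pure model. At $\Delta=-10$ the scale $z^{-4/3}$ is about $370$, whereas Ref. [10] used $L\le120$. This indicates why those simulations saw pure Baxter-Wu scaling.

Dropping the remainder in Eq. (19) gives $T=2.25773$ at $\Delta=-10$. The published estimates are $2.2578(5)$ [10] and $2.257751$ [12]. At $\Delta=-1$, the condition $k=K_0$ gives $T\approx1.860$, about $0.5\%$ above the estimate $1.850262$ of Ref. [12].

Theorem 2 does not require $z_A$ to be small. It also gives the Baxter-Wu power laws, up to constant factors, around the whole line (9), outside a window of width $O(z_B+z_C)$.

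**Table I.** Overview of the results.

| Regime | Result | Status |
|---|---|---|
| Equal fields, small $z$ | Correlations enclosed by pure ones at $k\pm Cz^2$ | Proved |
| Equal fields, $z^2\ll\lvert\epsilon\rvert\ll1$ | $\alpha=\nu=2/3$ and $\beta=1/12$, with the pure amplitudes | Proved from Eq. (6) |
| Equal fields, at the transition | Latent heat $O(z^{2/3})$, $M=O(z^{1/6})$, $\xi^{-1}=O(z^{4/3})$ | Proved from Eq. (6) |
| Any $\Delta_A<6$, $z_B=z_C=0$ | Critical line (9), no logarithms | Exact mapping |
| Any $\Delta_A<6$, small $z_B+z_C>0$ | Marginal fields (14), first-order transition | Derived from inputs (i)–(iii) |

## IV. Summary and Outlook

We have proved that the weakly diluted Baxter-Wu model reproduces all correlation functions of the pure model, up to a known change of coupling, an error of order $z^2$ in that coupling, and a factor close to one. This establishes the four-state Potts scaling observed in Ref. [10] outside a narrow window, and it bounds the latent heat and the magnetization jump inside the window. The proof rests on a monotone random-cluster representation that is valid throughout the phase diagram.

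With sublattice-dependent fields, we located a line of pentacritical points exactly and identified its universality class. The marginal fields along it are known in closed form at arbitrary dilution of the first sublattice. They are positive for every spin magnitude on that sublattice.

There are three limitations. The constants in Theorem 2 are not explicit, so the theorem does not certify the numerical values quoted at particular fields. The first-order conclusion of Sec. III A relies on conformal perturbation theory and is not a mathematical proof. Finally, we have not settled the order of the transition for equal fields of moderate size, such as $\Delta=-1$. That question calls for control of the marginal fields when all three fugacities are finite.

The line (9) offers a clean numerical test. Its location is exact, and Eqs. (7) and (14) predict the initial shifts of four scaling dimensions at every temperature, with no adjustable parameter.
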